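\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{known}{Theorem A}

\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\Sl}{\mathfrak{sl}_2}

\begin{document}

\title[Foliations without Godbillon-Vey sequences]
{Algebraic reduction of codimension one foliations without Godbillon-Vey sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau, Lins Neto, Loray, Pereira and Touzet proved that a codimension one
foliation with a Godbillon-Vey sequence on a compact complex manifold $M$
either comes from the algebraic reduction of $M$ or is transversely projective.
For K\"ahler $M$, we show that such a sequence is needed only along a transverse
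subvariety through the very general point. If moreover the algebraic reduction
has relative dimension at most three, or if $K_M$ is nef, no assumption on the
foliation is needed and the conclusion is stronger: the foliation comes from the
algebraic reduction, or it is defined by a closed meromorphic $1$-form on a finite cover.

Without the K\"ahler assumption, the sequence can be neither omitted nor truncated
at any fixed order. We construct a fivefold of algebraic dimension zero with a
foliation which is not transversely projective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Throughout, $M$ is a compact connected complex manifold,
$\pi:M\dashrightarrow N$ is its algebraic reduction and $a(M)=\dim N$ is its
algebraic dimension. By a foliation we mean a singular holomorphic foliation of
codimension one. We call a foliation $\F$ on $M$ {\it algebraic} if it is the
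pull-back by $\pi$ of a foliation on $N$; nothing is required of its leaves.

Meromorphic $1$-forms $\omega_0,\omega_1,\ldots$ on $M$ form a
{\it Godbillon-Vey sequence} for $\F$ when $\omega_0$ defines $\F$ and
$dz+\sum z^k\omega_k$ is integrable, that is, when
\begin{equation}\label{E:GV}
d\omega_k=\sum_{l=1}^{k+1} l\,\omega_{k+1-l}\wedge\omega_l\qquad\text{for all }k\ge0.
\end{equation}
The foliation is {\it transversely projective} if it has local sequences of the
form $(\omega_0,\omega_1,\omega_2,0,\ldots)$ which are compatible in the sense of
\S\ref{S:triples}. It is {\it virtually euclidean} if its pull-back by some
generically finite dominant map is defined by a closed meromorphic $1$-form.
Virtually euclidean foliations are a small subclass of the transversely
projective ones.

Our starting point is the main result of \cite{CLLPT}, which extended the case of
pseudo-parallelizable manifolds treated in \cite{CLLPT0}.

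\begin{known}[Cerveau, Lins Neto, Loray, Pereira, Touzet]
A foliation on a compact complex manifold which admits a Godbillon-Vey sequence
is algebraic or transversely projective.
\end{known}

In the first case, \cite[Theorem 1.1]{CLLPT} also specifies, in terms of the
sequence, a quotient of $N$ to which $\F$ descends. The assumption is automatic
on an algebraic manifold, where the statement above is empty. On a non algebraic
manifold it asks for infinitely many global meromorphic forms, while there may be
none at all. We study whether it can be removed.

Let $\CC$ be the class of manifolds bimeromorphic to a compact K\"ahler manifold.
Our main result makes no assumption on the foliation.

\begin{thm}\label{T:Main}
Let $M$ be a manifold of class $\CC$ satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $a(M)\ge\dim M-3$;
\item[(ii)] $M$, or the very general fibre of $\pi$, is bimeromorphic to a
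compact K\"ahler manifold with nef canonical bundle.
\end{enumerate}
Then, for every foliation $\F$ on $M$,
\begin{itemize}
\item either $\F$ is algebraic,
\item or $\F$ is virtually euclidean.
\end{itemize}
\end{thm}

This covers all compact K\"ahler threefolds and, in every dimension, all compact
K\"ahler manifolds with $c_1=0$. The closest earlier results are Brunella's
descriptions of foliations on non algebraic K\"ahler surfaces \cite{BrunellaBook}
and on complex tori \cite{BrunellaTori}, and the classification of regular
foliations on homogeneous K\"ahler manifolds \cite{Ghys,LBP}. Case (i) uses the
classification of simple K\"ahler threefolds. Case (ii) uses four recent
preprints \cite{CaoPaun,EM,HX,OAI}; the statements we need are recalled in
\S\ref{S:blocks} and \S\ref{S:end}, and no other theorem of this introduction
depends on them.

On an arbitrary K\"ahler manifold, the assumption of Theorem A can be localized
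along subvarieties. Call a subset of $M$ {\it thin} if it lies in a countable
union of proper closed analytic subsets, and {\it thick} otherwise. An irreducible
compact subvariety $Y\subset M$ is {\it transverse} to $\F$ if the local forms
defining $\F$ do not restrict to zero on $Y$. Then $\F$ induces a foliation
$\F_Y$ on any desingularization of $Y$.

\begin{thm}\label{T:Sub}
Let $\F$ be a foliation on a manifold $M$ of class $\CC$. Assume that every point
of a thick subset of $M$ lies on a transverse subvariety $Y$ such that $\F_Y$
admits a Godbillon-Vey sequence or is transversely projective. Then
\begin{itemize}
\item either $\F$ is algebraic,
\item or $\F$ is transversely projective.
\end{itemize}
\end{thm}

The choice $Y=M$ gives Theorem A in the class $\CC$, and shows that the assumption
is also necessary. The condition on $\F_Y$ always holds when $Y$ is algebraic.
For instance, one transverse curve through the very general point is enough.

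We do not prove the alternative of Theorem \ref{T:Main} for all K\"ahler manifolds.
We do reduce it to a property of simple manifolds, those having no proper
subvariety of positive dimension through the very general point (Proposition
\ref{P:simple}). What remains open is the case of simple manifolds of dimension
$\ge4$ which are not dominated by a K\"ahler manifold with nef canonical bundle.

For general compact complex manifolds the answer is negative, even for the weaker
alternative.

\begin{thm}\label{T:Example}
There is a compact complex manifold of dimension $5$ and algebraic dimension $0$
carrying a foliation which is neither algebraic nor transversely projective.
Moreover, for each $k$, there is a foliation on a compact complex manifold which
is neither algebraic nor transversely projective, and which admits global
meromorphic forms $\omega_0,\ldots,\omega_k$ satisfying the first $k$ relations
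(\ref{E:GV}).
\end{thm}

The foliations of \cite{BD} are of a different nature: they live on projective
surfaces, and only lack a projective structure without poles.

\section{Background and first steps}\label{S:Material}

\subsection{Algebraic reduction and families of subvarieties
\cite{Barlet,Fujiki}}\label{S:cycles}

All our statements are bimeromorphically invariant, and we resolve singularities
and indeterminacies without further comment. A {\it fibration} is a surjective
holomorphic map $f:M\to B$ with connected fibres $M_b$. A countable union of thin
sets is thin, and the preimage of a thick set by a surjective holomorphic map is
thick. A global meromorphic form which vanishes along a thick set of fibres
vanishes along the general fibre. The class $\CC$ is stable under products,
subvarieties, images, finite covers and projective bundles.

Let $\V_M=\ker d\pi$. This meromorphic distribution is the common kernel of the
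differentials of all meromorphic functions on $M$. A foliation tangent to the
fibres of a fibration comes from the base \cite[Lemma 3.1]{CLLPT}. Hence $\F$ is
algebraic if and only if $\V_M$ is tangent to $\F$.

\begin{lem}\label{L:V}
Let $q:M'\to M$ be a surjective holomorphic map of compact manifolds. At a general
point of $M'$, we have $dq(\V_{M'})=\V_M$.
\end{lem}

\begin{proof}
The inclusion $dq(\V_{M'})\subset\V_M$ is clear. For the converse we use a cycle
map, in the manner of Campana and Fujiki. Let $\pi':M'\to N'$ be the algebraic
reduction, with $N'$ projective, and let $W\subset M\times N'$ be the image of
$(q,\pi')$. The fibres $W_x\subset N'$ define a meromorphic map from $M$ to a Chow
variety of $N'$. This variety is projective, so $W_x$ is constant along the
general fibre of $\pi$. Therefore, at a general point $(x,y)\in W$, the vector
$(v,0)$ is tangent to $W$ for every $v\in\V_M(x)$. Since $M'\to W$ is generically
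a submersion, $(v,0)$ lifts to a vector of $\V_{M'}$.
\end{proof}

The next lemma puts objects defined on individual subvarieties into a family.

\begin{lem}\label{L:spread}
Let $M$ be of class $\CC$. Let $\mathcal S$ be a set of irreducible subvarieties
of $Z=M\times(\PP^1)^r$ whose union has thick image in $M$. Then there are a
fibration $f':M'\to B'$ of manifolds of class $\CC$ and a holomorphic map
$M'\to Z$, surjective onto $M$, which sends $M'_b$ bimeromorphically onto a member
of $\mathcal S$ for all $b$ in a thick subset of $B'$.
\end{lem}

\begin{proof}
The cycle space of $Z$ has countably many irreducible components, and they are
compact and of class $\CC$ \cite{Fujiki}. If $\mathcal S$ is thin in a component,
replace this component by countably many proper irreducible analytic subsets
covering its intersection with $\mathcal S$. By induction on the dimension,
$\mathcal S$ is covered by countably many irreducible compact analytic sets $B_i$,
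in each of which it is thick. In particular, the general cycle in $B_i$ is reduced
and irreducible. The images in $M$ of the universal families over the $B_i$ are
analytic and cover a thick set, so one of them is $M$. We desingularize this family.
\end{proof}

We apply the lemma to graphs of meromorphic functions. The projections
$M'\to\PP^1$ are then meromorphic functions which restrict to the given ones on a
thick set of fibres.

\subsection{Transversely projective foliations \cite{CLLPT,LorayPereira}}
\label{S:triples}

If $\omega$ defines $\F$ and $X$ is a meromorphic vector field with $\omega(X)=1$,
then the forms $L_X^k\omega/k!$ satisfy (\ref{E:GV}). So Godbillon-Vey sequences
exist locally, and they exist globally for algebraic foliations.

A {\it triple} for $\F$ on an open set consists of meromorphic $1$-forms
$(\omega_0,\omega_1,\omega_2)$ such that $\omega_0$ defines $\F$ and
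$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=2\omega_0\wedge\omega_2.$$
Its {\it curvature} is $R=d\omega_2-\omega_1\wedge\omega_2$, and it is {\it flat}
if $R=0$. Two triples are {\it equivalent} if they differ by a composition of the
substitutions replacing $(\omega_0,\omega_1,\omega_2)$ by
$$\Big(\frac{\omega_0}{u},\ \omega_1+\frac{du}{u},\ u\omega_2\Big)
\quad\text{or}\quad
(\omega_0,\ \omega_1+2g\omega_0,\ \omega_2+g\omega_1+g^2\omega_0-dg),$$
with $u$ and $g$ meromorphic. These substitutions preserve the tensor
$\omega_0\otimes R$. The group they generate acts simply transitively on the
possible pairs $(\omega_0,\omega_1)$. Hence, once a triple is fixed, any other is
equivalent to $(\omega_0,\omega_1,\omega_2+h\omega_0)$ for a unique meromorphic
function $h$. The curvature of the latter is
\begin{equation}\label{E:curv}
R+dh\wedge\omega_0+2h\,\omega_0\wedge\omega_1 .
\end{equation}

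We say that $\F$ is transversely projective if $M$ is covered by open sets
carrying flat triples which are equivalent on the overlaps. If $\F$ also has a
global triple, the local functions $h$ glue and give a global flat triple. So this
is the notion of \cite{CLLPT} whenever a Godbillon-Vey sequence exists.

For foliations with a Godbillon-Vey sequence, the projective part of the next
lemma is found in \cite{Casale} and \cite[\S2.3]{CLLPT}.

\begin{lem}\label{L:descent}
Let $q:M'\to M$ be a surjective holomorphic map of compact manifolds. Then $q^*\F$
is algebraic (resp. transversely projective, virtually euclidean) if and only if
$\F$ is.
\end{lem}

\begin{proof}
The algebraic case follows from Lemma \ref{L:V}. The other two properties clearly
pull back. A closed form defining $q^*\F$ vanishes on the fibres of $q$, so it
comes from the Stein factorization of $q$. Applied to a finite cover of $M'$, this
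settles the virtually euclidean case.

Suppose that $q^*\F$ is transversely projective, and choose a triple for $\F$ on a
small open set $U\subset M$. Relative to its pull-back, the projective structure is
given by a meromorphic function $h$ on $q^{-1}(U)$ for which (\ref{E:curv})
vanishes. Contracting (\ref{E:curv}) with vectors tangent to the fibres, we see
that $h$ is locally constant on the general fibre. Thus $h$ is a meromorphic
function on $U$ with finitely many determinations. Their mean is meromorphic, and
it also makes (\ref{E:curv}) vanish, since this expression is affine in $h$.
Another choice of triple on $U$ changes $h$ by an affine substitution with
coefficients defined on $U$, and this commutes with taking the mean. So the
resulting flat triples are equivalent on overlaps.
\end{proof}

Any finite part of a Godbillon-Vey sequence can be obtained by enlarging the
manifold.

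\begin{lem}\label{L:frames}
For each $k\ge0$ there is a map of compact manifolds $M_k\to M$, composed of
fibrations with general fibre $\PP^1$, such that the pull-back of $\F$ admits
global forms $\omega_0,\ldots,\omega_k$ satisfying the first $k$ relations
(\ref{E:GV}). If $M$ is of class $\CC$, so is $M_k$.
\end{lem}

\begin{proof}
Let $M_0$ be the projective completion of the conormal bundle of $\F$, with its
tautological form $\omega_0$. Given $M_k$, put $\alpha=\sum_{j\le k}z^j\omega_j$
and $\Theta=d\alpha-\alpha\wedge\alpha'$, where $d$ is the differential of $M_k$
and the prime is $\partial_z$. By assumption, $\Theta=z^k\theta+O(z^{k+1})$.
We have $\omega_0\wedge\theta=0$. For $k=0$ this is integrability. For $k\ge1$ it
is the coefficient of $z^{k-1}$ in the identity
$d\Theta=\alpha\wedge\Theta'-\Theta\wedge\alpha'$.

Hence, at a general point of $M_k$, the covectors $\eta$ such that
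$(k+1)\omega_0\wedge\eta=\theta$ form an affine line. The closure of the union of
these lines in the projective completion of $T^*M_k$ is analytic. Let $M_{k+1}$ be
a desingularization of it, and $\omega_{k+1}$ the tautological form.
\end{proof}

\section{Proof of Theorem \ref{T:Sub}}\label{S:sub}

The first two statements of this section hold for arbitrary compact manifolds.
Let $f:M\to B$ be a fibration whose general fibre is transverse to $\F$. Near a
general point we use coordinates $(t,y,b)$, where $t$ is a first integral of $\F$,
$b=(b_i)$ are coordinates on $B$, and $y=(y_j)$ are the remaining ones.

\begin{lem}\label{L:closed}
If $\F$ is defined by a meromorphic form $\omega$ whose restriction to the general
fibre is closed, then $\F$ admits a Godbillon-Vey sequence.
\end{lem}

\begin{proof}
Near any point of $M$ there is a meromorphic vector field $X$ tangent to the
fibres with $\omega(X)=1$. It is enough to check, at a general point, that the
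forms $L_X^k\omega$ do not depend on $X$. By assumption $\omega=g(t,b)\,dt$, so
$X=X_0+\sum a_j\partial_{y_j}$ with $X_0=g^{-1}\partial_t$. If a form $\eta$
involves only the variables $t,b$ and their differentials, then
$L_X\eta=L_{X_0}\eta$, and this form has the same property. By induction,
$L_X^k\omega=L_{X_0}^k\omega$.
\end{proof}

\begin{prop}\label{P:fibrewise}
If $\F$ has a global triple whose curvature vanishes along the general fibre of
$f$, then $\F$ is algebraic or transversely projective.
\end{prop}

\begin{proof}
We may assume that the curvature $R$ is not zero. We use it to produce a form as
in Lemma \ref{L:closed}. Near a general point, the triple is equivalent to
$(dt,0,S\,dt)$ for some function $S$, and
$$\omega_0\otimes R=dt\otimes(dS\wedge dt).$$
The assumption says that $S=S(t,b)$. Since $R\ne0$, some derivative
$\partial S/\partial b_i$ is not zero.

Let $B'$ be the projective completion of the tangent bundle of $B$, and let
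$\xi=\sum\xi_i\partial_{b_i}$ be the tautological vector. Put $M'=M\times_BB'$.
The map $df:T_\F\to f^*T_B$ is generically onto. Hence, near any point of $M'$,
the vector $\xi$ lifts to a meromorphic section $V$ of the pull-back of $T_\F$.
At a general point we get
$$\omega_0\otimes i_VR=\Big(\sum_i\xi_i\frac{\partial S}{\partial b_i}(t,b)\Big)\,
dt\otimes dt.$$
This tensor is non zero and independent of the lift. So it equals
$g\,\omega_0\otimes\omega_0$ for a global meromorphic function $g\neq0$ on $M'$.

Let $M''\to M'$ be the cover on which $\sqrt g$ is defined. The form
$\sqrt g\,\omega_0$ defines the pull-back of $\F$. Locally it is the product of
$dt$ by a function of $(t,b,\xi)$, so it is closed along the fibres of
$M''\to B'$. By Lemma \ref{L:closed}, applied to the Stein factorization, the
pull-back of $\F$ to $M''$ has a Godbillon-Vey sequence. Theorem A and Lemma
\ref{L:descent} finish the proof.
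\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sub}]
We first arrange that all the $\F_Y$ are transversely projective. If $\F_Y$ is
not, it is algebraic by Theorem A. Through a general point of the algebraic
reduction of $Y$ passes a curve transverse to the foliation. Taking preimages, we
cover a dense Zariski open subset of $Y$ by transverse subvarieties on which $\F$
has a meromorphic first integral. We replace $Y$ by these subvarieties. The union
remains thick: by Baire's theorem, a countable union of analytic sets containing a
dense Zariski open subset of $Y$ contains $Y$.

By Lemma \ref{L:descent}, we may replace $M$ by the manifold $M_2$ of Lemma
\ref{L:frames}, and the $Y$ by the components of their preimages through points
where $M_2\to M$ is a submersion. Now $\F$ has a global triple
$(\omega_0,\omega_1,\omega_2)$. We discard the $Y$ contained in the polar set of
the triple or in the zero set of $\omega_0$. On each remaining $Y$ there is a
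meromorphic function $h_Y$ such that the restriction of
$(\omega_0,\omega_1,\omega_2+h_Y\omega_0)$ is flat.

Apply Lemma \ref{L:spread} to the graphs of the $h_Y$. We obtain a manifold $M'$
dominating $M$, a fibration $M'\to B'$ and a meromorphic function $h$ on $M'$.
The curvature of the triple $(\omega_0,\omega_1,\omega_2+h\omega_0)$ on $M'$
vanishes along a thick set of fibres, hence along the general fibre, and
$\omega_0$ does not. We conclude by Proposition \ref{P:fibrewise} and Lemma
\ref{L:descent}.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:main}

The proof is an induction along fibrations. A Riccati foliation need not descend
to the base, although its flat connection does. We therefore treat foliations and
connections together.

\subsection{Connections and tame manifolds}\label{S:tame}

An {\it $\Sl$-connection} on $M$ is a coherent sheaf $\ga$ with an integrable
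meromorphic connection $\nabla$ and a horizontal meromorphic bracket, such that
the general fibre of $\ga$ is the Lie algebra $\Sl(\C)$. Irregular poles are
allowed. For $k\ge1$, let $\ga_k\subset\mathrm{Sym}^k\ga$ be the connection
associated with the irreducible representation $W_k=\mathrm{Sym}^{2k}\C^2$ of
$PGL_2$.

Let $G\subset PGL_2$ be the differential Galois group of $\ga$, that is, its
Tannakian group at a general point. Horizontal meromorphic sections of $\ga_k$
correspond to vectors of $W_k^G$. Horizontal saturated subsheaves correspond to
$G$-stable subspaces. A dominant pull-back replaces $G$ by a subgroup of finite
index. Indeed, in any tensor construction, horizontal lines descend along
connected fibres, and the product of the conjugates of a horizontal line on a
finite cover is a horizontal line on the base.

An algebraic subgroup of $PGL_2$ is virtually abelian, or a Borel subgroup, or the
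whole group. It is virtually abelian exactly when it fixes a non zero vector in
some $W_k$. We call $\ga$ {\it large} when $G$ is not virtually abelian. This
property is invariant under dominant pull-back.

Let $\hat M$ be a desingularization of the closure, in the projective completion
of $\mathrm{Hom}(\Sl,\ga)$, of the bundle of Lie algebra isomorphisms
$\Sl\to\ga_x$. On $\hat M$ the connection is meromorphically trivialized:
$$\nabla=d+\mathrm{ad}\,A,\qquad dA+A\wedge A=0 .$$
We call $\ga$ {\it algebraic} if $A$ vanishes on $\V_{\hat M}$. This may be tested
with any meromorphic trivialization on any manifold dominating $M$. Indeed, on a
manifold dominating both, the two connection forms differ by a meromorphic gauge
transformation, whose differential vanishes on $\V$, and Lemma \ref{L:V} applies.
In particular, a dominant pull-back of $\ga$ is algebraic if and only if $\ga$ is.

We say that a manifold of class $\CC$ is {\it tame} if
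\begin{enumerate}
\item[(a)] every foliation on it is algebraic or transversely projective, and
\item[(b)] every large $\Sl$-connection on it is algebraic.
\end{enumerate}
Algebraic manifolds are tame, since $\V=0$ on them. A manifold dominated by a tame
one is tame. The main step is the following.

\begin{thm}\label{T:fibration}
Let $f:M\to B$ be a fibration of manifolds of class $\CC$. If $B$ is tame and
$M_b$ is tame for $b$ in a thick subset of $B$, then $M$ is tame.
\end{thm}

We prove it in \S\ref{S:fibration}. Let us first see how tameness is used.

\begin{prop}\label{P:tame}
On a tame manifold, every foliation is algebraic or virtually euclidean.
\end{prop}

\begin{proof}
By (a), we may assume that $\F$ is transversely projective. The manifold $M_2$ is
tame by Theorem \ref{T:fibration}. So, by Lemma \ref{L:descent}, we may assume
that $\F$ has a global flat triple. The matrix
$$A=\begin{pmatrix}-\omega_1/2&-\omega_2\\ \omega_0&\omega_1/2\end{pmatrix}$$
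satisfies $dA+A\wedge A=0$. If $d+\mathrm{ad}\,A$ is large, then $A$ vanishes on
$\V_M$ by (b). So does $\omega_0$, and $\F$ is algebraic.

Otherwise there is a non zero binary form $\sigma$ of degree $2k>0$ on $\C^2$,
with meromorphic coefficients, which is horizontal for $d+A$. The first basis
vector satisfies $(d+A)e_1=-\frac12\omega_1e_1+\omega_0e_2$. The roots of $\sigma$
are horizontal lines and $\omega_0\ne0$, so $s=\sigma(e_1)$ is not zero.
Differentiating gives $ds=-ks\,\omega_1$ modulo $\omega_0$. It follows that
$s^{-1/k}\omega_0$ is closed.
\end{proof}

\subsection{Tameness and fibrations}\label{S:fibration}

We need the following consequence of Hodge theory.

\begin{lem}\label{L:periods}
Let $f:M\to B$ be a fibration of manifolds of class $\CC$. Let $\beta$ be a closed
meromorphic $1$-form on $B$, and $\eta$ a meromorphic $1$-form on $M$ such that
$d\eta+f^*\beta\wedge\eta=0$. Assume that, on a thick set of fibres, $\eta$ is not
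the differential of a meromorphic function. Then $n\beta=dv/v$ for some integer
$n\ge1$ and some meromorphic function $v$ on $B$.
\end{lem}

\begin{proof}
We may assume that $M$ and $B$ are K\"ahler and that the poles of $\eta$ lie in a
simple normal crossing divisor $D$. Let $B^\circ$ be a dense Zariski open set on
which $\beta$ is holomorphic, and over which $M$ and the strata of $D$ are smooth.
Let $u=\exp\int\beta$, a multivalued function on $B^\circ$. The form $u\eta$ is
closed, so $u[\eta]$ is a multivalued flat section of the local system
$H^1(M_b\setminus D,\C)$. It is not zero, because a closed meromorphic form
without periods has a meromorphic primitive. It spans a local subsystem of rank
one, whose character $\rho$ is the monodromy of $u$.

We claim that $\rho$ has finite order. If $\eta$ has a non zero residue on $M_b$,
then $\rho$ occurs in the permutation representation on the components of
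$D\cap M_b$, and the claim is clear. Otherwise $\rho$ occurs in $H^1(M_b,\C)$.
This local system is defined over $\mathbb Z$ and carries a variation of Hodge
structure polarized by a K\"ahler class. By \cite[Proposition 1.13]{Deligne}, each
of its irreducible local subsystems carries a polarized complex variation; those
of rank one are therefore unitary. This applies to all Galois conjugates of
$\rho$. The values of $\rho$ are algebraic integers, so they are roots of unity by
Kronecker's theorem. As $\pi_1(B^\circ)$ is finitely generated, the claim follows.

Thus $v=u^n$ is single-valued on $B^\circ$ for some $n\geq1$. To see that it is
meromorphic on $B$, it suffices to show that $\beta$ has at most a simple pole on
a general disc transverse to a divisorial component of $B\setminus B^\circ$.
Otherwise, in a coordinate $t$ on the disc, $1/u$ would grow faster than any power
of $1/|t|$ along some ray. On the other hand, $1/u$ is a constant multiple of a
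period $\int_{\gamma_t}\eta$, and periods have moderate growth. Indeed, by
subanalytic triviality over the ray \cite{DM}, the cycles
$\gamma_t\subset M_t\setminus D$ can be chosen in a subanalytic family. Their
lengths are then bounded, and the norm of $\eta$ on $\gamma_t$ is bounded by a
power of $1/|t|$ by the \L ojasiewicz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fibration}]
Let $\F$ be a foliation on $M$. If it is tangent to the fibres, it comes from $B$.
If not, Theorem \ref{T:Sub} applies to the tame fibres. This proves (a).

Let $\ga$ be a large $\Sl$-connection on $M$, with Galois group $G$. We may take
$\ga$ locally free, and we let $D$ be the polar divisor of $\nabla$. For each $j$,
the connection along the fibres gives an $\mathcal O_B$-linear map
$$f_*\big(\ga_k(jD)\big)\to f_*\big(\ga_k((j+1)D)\otimes\Omega^1_{M/B}\big).$$
Let $E_k$ be its kernel, for a value of $j$ which maximizes the rank. By generic
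base change, for $b$ outside a thin set and for all $k$, the fibre of $E_k$ at $b$
is the space of horizontal meromorphic sections of $\ga_k$ on $M_b$. This space is
$W_k^H$, where $H\subset G$ is the Galois group of $\ga|_{M_b}$.

The image of $f^*E_k$ in $\ga_k$ is horizontal. Indeed, let $s$ be a local section
of $E_k$ and $V$ a local meromorphic lift of a vector field on $B$. Then
$\nabla_Vs$ does not depend on the lift, and it is horizontal along the fibres by
integrability. So it is a meromorphic section of $E_k$. Consequently
\begin{equation}\label{E:stable}
W_k^H\ \text{ is $G$-stable for all } k\ge1 .
\end{equation}

\medskip
\noindent{\bf First case: all the $E_k$ have rank zero.}
Then $\ga|_{M_b}$ is large for very general $b$, hence algebraic for a thick set
of $b$. On the corresponding fibres of $\hat M\to B$, the form $A$ is a
combination of the differentials of algebraically independent meromorphic
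functions $y_1,\ldots,y_r$. We may assume that $r$ does not depend on $b$. Apply
Lemma \ref{L:spread} to the graphs of these functions. We obtain $M'$ dominating
$\hat M$ and a fibration $f':M'\to B'$ such that
\begin{equation}\label{E:A}
A=\sum_iA_i\,dy_i\quad\text{modulo } f'^*\Omega^1_{B'},
\end{equation}
where the $y_i$ and the matrices $A_i$ are meromorphic on $M'$. On a thick set of
fibres of $f'$, the connection has no non zero horizontal meromorphic section. By
base change as above, the same holds on the very general fibre.

Let $\xi$ be a vector field tangent to $\V_{B'}$ on a small open set $U\subset B'$.
By Lemma \ref{L:V}, near each point of $f'^{-1}(U)$ it has a meromorphic lift $V$
tangent to $\V_{M'}$. We have $V(y_i)=0$ and $V(A_i)=0$. By (\ref{E:A}), the
matrix $\Phi=A(V)$ does not depend on the lift, so it is meromorphic on
$f'^{-1}(U)$. Since $V$ is projectable, (\ref{E:A}) also shows that $L_VA$
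vanishes along the fibres. But
$$L_VA=d\Phi+i_VdA=d\Phi+[A,\Phi]=\nabla\Phi .$$
So $\Phi$ is horizontal along the fibres, and therefore zero. At a general point,
every vector of $\V_{M'}$ is the value of such a $V$. Hence $A$ vanishes on
$\V_{M'}$, and $\ga$ is algebraic.

\medskip
\noindent{\bf Second case: $E_1$ has rank three.}
Then $E_1$ inherits the connection and the bracket, and $\ga$ is meromorphically
isomorphic to $f^*E_1$. The connection $E_1$ is large, hence algebraic since $B$
is tame. So $\ga$ is algebraic.

\medskip
\noindent{\bf Third case: $E_1$ has rank less than three and some $E_k$ has
positive rank.}
We show that this is impossible. For very general $b$ we have $H\neq1$ and
$W_k^H\ne0$. Since $W_k$ is a faithful irreducible representation of $PGL_2$,
(\ref{E:stable}) excludes $G=PGL_2$. So $G$ is a Borel subgroup. Let $G_u$ be its
unipotent radical and $\chi$ the character by which $G$ acts on $G_u$. By
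(\ref{E:stable}), $W_k^H$ contains the unique $G$-stable line, so $\chi^k=1$ on
$H$.

Moreover, $H$ contains $G_u$. Otherwise $H$ would be finite cyclic and would lie
in a maximal torus of $G$. It would then fix a vector of weight $\chi^{-k}$ in
$W_k$. Such a vector generates $W_k$ under $G$, so (\ref{E:stable}) would give
$H=1$.

Replace $M$ by the manifold of frames adapted to the horizontal Borel subalgebra.
This changes $G$ and $H$ by finite index at most, and now
$$A=\begin{pmatrix}\alpha/2&\eta\\0&-\alpha/2\end{pmatrix},\qquad
d\alpha=0,\qquad d\eta+\alpha\wedge\eta=0 .$$
The upper nilpotent matrix $e$ satisfies $\nabla e=\alpha e$. As $\chi^k=1$ on
$H$, the very general fibre has a horizontal section $\varphi e^k$, with
$\varphi\neq0$ meromorphic. Apply Lemma \ref{L:spread} to the components of the
graphs of the multivalued functions $\varphi^{1/k}$. We obtain $f':M'\to B'$ and a
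meromorphic function $\psi$ on $M'$ such that $\alpha+d\psi/\psi$ vanishes along
the fibres. This closed form is therefore equal to $f'^*\beta$ for some $\beta$.

A diagonal gauge transformation replaces $(\alpha,\eta)$ by
$(f'^*\beta,\eta/\psi)$. If $\eta/\psi$ has a meromorphic primitive on a fibre,
the connection is trivial on that fibre. But on a thick set of fibres the Galois
group contains $G_u$. So Lemma \ref{L:periods} applies, and $n\beta=dv/v$. In the
new gauge, $v^{-1}e^n$ is a horizontal meromorphic section of $\ga_n$ on $M'$.
This contradicts the assumption that $\ga$ is large.
\end{proof}

\subsection{Tame manifolds of algebraic dimension zero}\label{S:blocks}

\begin{lem}\label{L:tori}
Complex tori are tame.
\end{lem}

\begin{proof}
The fibres of the algebraic reduction of a torus $T$ are tori. By Theorem
\ref{T:fibration} and induction, we may assume $a(T)=0$. Then $T$ contains no
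hypersurface. The normal bundle of a foliation receives a non zero map from the
trivial tangent bundle, so it is trivial and the foliation is linear. This gives
(a).

An $\Sl$-connection on $T$ is holomorphic outside a set of codimension $\ge2$, so
its monodromy is abelian and fixes a non zero vector in some $W_k$. The
corresponding horizontal section extends to the reflexive hull of $\ga_k$. Hence
no connection is large.
\end{proof}

\begin{prop}\label{P:contraction}
Let $Y$ be a compact K\"ahler manifold with $K_Y$ pseudo-effective, and let
$g:Y\to X$ be a bimeromorphic morphism onto a normal variety. Assume that
\begin{enumerate}
\item $X$ contains no hypersurface;
\item $X$ is locally isomorphic to algebraic varieties with klt singularities;
\item the Chern class of every pseudo-effective line bundle on $Y$ is a real
combination of $g$-exceptional divisors.
\end{enumerate}
Then $Y$ is tame.
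\end{prop}

\begin{proof}
We start with a remark in the spirit of \cite{GKP}. Let $\rho$ be a linear
representation of $\pi_1(X_{\rm reg})$. By Selberg's lemma, there is a finite
cover $X_1\to X$, \'etale over $X_{\rm reg}$, on which $\rho$ has torsion free
image. The variety $X_1$ is again klt. The smooth locus of a suitable small
neighbourhood of an algebraic klt singularity has finite fundamental group
\cite{Braun}. So the local system defined by $\rho$ extends to $X_1$. We pull it
back to a K\"ahler desingularization $Y_1$ of $X_1$. By (1), we have $a(Y_1)=0$.

Let $\ga$ be an $\Sl$-connection on $Y$. By (1), it is holomorphic on
$X_{\rm reg}$ outside a set of codimension $\ge2$. Linear representations of the
fundamental group of a compact K\"ahler manifold of algebraic dimension zero have
virtually abelian image \cite{Campana04,CCE}. By the remark, the monodromy of
$\ga$ is virtually abelian, so it fixes a non zero vector in some $W_k$. The
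corresponding horizontal section extends to the reflexive hull of $g_*\ga_k$,
hence it is meromorphic on $Y$. So $\ga$ is not large, and (b) holds.

Let $\F$ be a foliation on $Y$, with normal bundle $N_\F$. Since $K_Y$ is
pseudo-effective, every torsion free quotient of $\Omega_Y^1$ has pseudo-effective
determinant. This is \cite[Theorem 1.4]{CaoPaun}, building on \cite{Ou}; for
surfaces it follows from \cite{BrunellaPos}. Hence $K_Y\otimes N_\F$ is
pseudo-effective. By (3), $c_1(N_\F)$ is a real, and thus rational, combination of
exceptional divisors. As $Y$ is K\"ahler, $N_\F$ is unitary flat over
$X_{\rm reg}$.

Apply the remark to its character. We get a unitary flat line bundle $L$ on $X_1$,
and the pull-back of $\F$ is defined by a holomorphic $L$-valued $1$-form $\omega$
on the smooth locus of $X_1$. Since $X_1$ has rational singularities, $\omega$
extends holomorphically to $Y_1$ \cite{KS}. It is then closed, by Hodge theory.
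In local flat frames of $L$, the triples $(\omega,0,0)$ are flat and equivalent on
overlaps. Lemma \ref{L:descent} gives (a).
\end{proof}

\subsection{End of the proof}\label{S:end}

\begin{prop}\label{P:simple}
If all simple manifolds of class $\CC$ and dimension $\le d$ are tame, then all
manifolds of class $\CC$ and dimension $\le d$ are tame.
\end{prop}

\begin{proof}
We use induction on the dimension of $Y$. If $a(Y)>0$, we apply Theorem
\ref{T:fibration} to the algebraic reduction. Suppose that $a(Y)=0$ and that $Y$
is not simple. By a result of Fujiki and Campana, the total space $Z$ of a maximal
covering family of proper subvarieties is generically finite over $Y$ (see
\cite[\S2]{COP} or \cite[\S5]{Campana26}). The base and the fibres of this family
have dimension less than $\dim Y$. So $Z$ is tame, and so is $Y$.
\end{proof}

By Theorem \ref{T:fibration} applied to $\pi$, and by Proposition \ref{P:tame},
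Theorem \ref{T:Main} follows from the next two propositions.

\begin{prop}
Manifolds of class $\CC$ and dimension $\le3$ are tame.
\end{prop}

\begin{proof}
It is enough to consider simple surfaces and threefolds. A simple K\"ahler
threefold is bimeromorphic to a finite quotient of a torus (\cite{CHP}, see also
\cite{DasOu}). A simple K\"ahler surface is bimeromorphic to a torus or to a K3
surface $Y$ with $a(Y)=0$. By Lemma \ref{L:tori}, only the last case remains.

The N\'eron--Severi group of $Y$ is then negative definite. The surface contains
finitely many curves, and they can be contracted to rational double points. In the
Zariski decomposition of a pseudo-effective line bundle, the nef part lies in
$NS(Y)_{\mathbb R}$ and has non negative square, so it is zero. Thus Proposition
\ref{P:contraction} applies.
\end{proof}

\begin{prop}
Compact K\"ahler manifolds with nef canonical bundle are tame.
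\end{prop}

\begin{proof}
We use the following three statements, where $Y$ is a compact K\"ahler manifold.
\begin{itemize}
\item If $K_Y$ is nef, then $c_1(K_Y)$ is the class of a semiample rational line
bundle. This is the case of \cite{OAI} with no boundary and no nef summand.
\item If $Y$ is irreducible hyperk\"ahler, a power of any non trivial nef isotropic
line bundle defines a Lagrangian fibration onto a projective variety
\cite[Theorem 1.2]{EM}.
\item If $K_Y$ is trivial, any nef and big class is the pull-back of a K\"ahler
class by a bimeromorphic morphism onto a normal K\"ahler variety. This is a case
of the transcendental base-point-free theorem \cite{HX}.
\end{itemize}
By the first statement, $Y$ fibres over a projective variety, with general fibre of
vanishing real first Chern class. By Theorem \ref{T:fibration}, we may assume
$c_1(Y)=0$. A finite cover of $Y$ is then a product of a torus, projective
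manifolds and irreducible hyperk\"ahler manifolds \cite{Beauville}. So we may
assume that $Y$ is irreducible hyperk\"ahler, of dimension $2n$, and not
projective.

The Beauville--Bogomolov form $Q$ is then negative semidefinite on $NS(Y)$.
Moreover, a class in the closure of the positive cone which is non negative on all
curves is nef \cite{Huybrechts}. Integration over a curve has the form
$Q(c,\cdot)$ with $c\in NS(Y)_{\mathbb Q}$. Hence every class in the closure of
the positive cone which is orthogonal to $NS(Y)$ is nef.

If $Q$ is degenerate on $NS(Y)$, we obtain a non trivial nef isotropic line
bundle. So $Y$ fibres in tori over a projective variety, and it is tame.

If $Q$ is negative definite on $NS(Y)$, choose $\alpha$ in the positive cone and
orthogonal to $NS(Y)$. It is nef and big. Let $g:Y\to X$ be the associated
morphism. For a hypersurface $D$, the number $\alpha^{2n-1}\cdot D$ is
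proportional to $Q(\alpha,D)=0$, so $g$ contracts $D$. The variety $X$ is
K\"ahler, with canonical singularities and trivial canonical sheaf. It therefore
has a locally trivial deformation to a projective variety \cite[Theorem B]{BGL}.
Finally, in the divisorial Zariski decomposition of a pseudo-effective line
bundle, the positive part $P$ lies in $NS(Y)_{\mathbb R}$ and satisfies
$Q(P)\ge0$ \cite{Boucksom}, so $P=0$. The three conditions of Proposition
\ref{P:contraction} hold.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{On the second alternative of Theorem \ref{T:Main}}

Let $T$ be a two-dimensional torus with $a(T)=0$. Its meromorphic $1$-forms are
constant, and no non zero one is invariant under $-1$. So a linear foliation on
$T$ induces on the Kummer surface a foliation which is defined by no meromorphic
$1$-form. Theorem A does not apply to it, and the finite cover in Theorem
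\ref{T:Main} cannot be avoided.

On a compact quotient $\Gamma\backslash SL_2(\C)$, which has algebraic dimension
zero, an integrable left-invariant form $\omega_0\ne0$ defines a transversely
projective foliation \cite{Ghys,CLLPT}. Meromorphic functions on finite covers are
constant and $d\omega_0\ne0$, so this foliation is not virtually euclidean. Thus
the stronger conclusion fails for non K\"ahler threefolds.

\subsection{A foliation which is neither algebraic nor transversely projective}

We now prove Theorem \ref{T:Example}. We pull back a foliation of $\PP^2$ to a
fibre bundle, and then change the complex structure along the leaves. This keeps
the transverse structure but destroys the meromorphic functions. The construction
was suggested by Nakamura's deformations of solvmanifolds \cite{Nakamura}, and by
the relation between homogeneous vector fields and foliated affine structures
\cite{DG}.

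Let $\mathcal J$ be Jouanolou's foliation of $\PP^2$, induced by the vector field
$$v=x_2^2\,\partial_{x_1}+x_3^2\,\partial_{x_2}+x_1^2\,\partial_{x_3}$$
on $\C^3$. It has no invariant algebraic curve \cite{Jouanolou}. So it has no
rational first integral, and it is not transversely projective
\cite[\S5.2]{CLLPT}. Let $\tilde{\mathcal J}$ be its pull-back to
$\C^3\setminus\{0\}$. The field $v$ is tangent to $\tilde{\mathcal J}$.

Let $T=\C^2/\mathbb Z[i]^2$, and let $\tau$ be the automorphism of $T$ given by
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In suitable linear
coordinates, $\tau(w_1,w_2)=(\mu w_1,\mu^{-1}w_2)$ with $\mu=(3+\sqrt5)/2$.

\medskip
\noindent{\bf The manifold.}
On $\C^3\times T$, declare a smooth function to be holomorphic when it is killed by
the commuting complex vector fields
\begin{equation}\label{E:CR}
\partial_{\bar x_1},\ \ \partial_{\bar x_2},\ \ \partial_{\bar x_3},\qquad
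\partial_{\bar w_1}+v,\qquad \partial_{\bar w_2}.
\end{equation}
This defines a complex structure. Indeed, if $\phi_t$ is the local flow of $v$,
holomorphic coordinates near $(x^0,w^0)$ are given by
$$\zeta=\phi_{\bar w_1^0-\bar w_1}(x)\qquad\text{and}\qquad w .$$
Only small times occur, so $v$ need not be complete. The slices $\C^3\times\{w\}$
and $\{0\}\times T$ are complex submanifolds, with their usual structures.

The map $\gamma(x,w)=(\mu^{-1}x,\tau w)$ multiplies both $v$ and
$\partial_{\bar w_1}$ by $\mu$. So it preserves the span of (\ref{E:CR}), and it is
biholomorphic. It generates a free, proper and cocompact action on
$(\C^3\setminus\{0\})\times T$. The quotient is a compact complex manifold $M$ of
dimension $5$.

\medskip
\noindent{\bf The foliation.}
In each chart, pull back $\tilde{\mathcal J}$ by $\zeta$. A local first integral
$t$ of $\tilde{\mathcal J}$ satisfies $v(t)=0$, so $t(\zeta)=t(x)$. These local
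foliations therefore glue, and the result is invariant under $\gamma$. We obtain a
foliation $\F$ on $M$, which induces $\tilde{\mathcal J}$ on every slice.

\begin{lem}\label{L:notproj}
The foliation $\F$ is not transversely projective.
\end{lem}

\begin{proof}
Otherwise, restriction to a general slice gives a projective structure for
$\tilde{\mathcal J}$. Choose a rational triple for $\mathcal J$. Relative to its
pull-back, the structure is given by a meromorphic function $h$ on
$\C^3\setminus\{0\}$ for which (\ref{E:curv}) vanishes. Contracting with the radial
vector field shows that $h$ is constant on lines through the origin. So $h$ comes
from $\PP^2$, and $\mathcal J$ is transversely projective, a contradiction.
\end{proof}

\begin{lem}\label{L:azero}
Every meromorphic function on $M$ is constant.
\end{lem}

\begin{proof}
Such a function lifts to a $\gamma$-invariant meromorphic function $g$, which
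extends to $\C^3\times T$ by Levi's theorem. Let $P$ be the blow-up of $\C^3$ at
the origin, with exceptional divisor $E\simeq\PP^2$. The field $v$ lifts to a
holomorphic vector field on $P$ vanishing along $E$. So (\ref{E:CR}) defines a
complex structure on $P\times T$ for which the blow-down is holomorphic, and for
which $E\times T$ is a hypersurface with its product structure. We lift $g$ to
$P\times T$. Replacing $g$ by $1/g$ if necessary, we may assume that $E\times T$ is
not a pole.

The automorphism $\tau$ has no invariant curve. Indeed, the class of such a curve
would be a non zero semipositive Hermitian form invariant under
$\mathrm{diag}(\mu,\mu^{-1})$, but invariance forces its diagonal entries to
vanish. The polar set of $g$ is $\gamma$-invariant, and $\gamma$ acts on
$E\times T$ by $(\mathrm{id},\tau)$. Hence the polar set does not meet
$\{u\}\times T$ for general $u\in E$. As $T$ is compact, $g$ is holomorphic on
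$U\times T$ for a polydisc $U\subset P$ around such a point.

Use coordinates $(u,s)$ on $U$ with $x=s\cdot(u,1)$, and expand
$g=\sum_{j\ge0}g_j(u,w)s^j$. Invariance under $\gamma$ reads
$$g_j(u,\tau w)=\mu^jg_j(u,w).$$
Taking the maximum of the modulus over $T$, we get $g_j=0$ for $j\ge1$. The
function $g_0$ is the restriction of $g$ to $E\times T$. It is holomorphic in $w$,
hence independent of $w$, and it is a rational function of $u$. The equation
$(\partial_{\bar w_1}+v)g=0$ now becomes $v(g_0)=0$. Since $\mathcal J$ has no
rational first integral, $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Example}]
By Lemma \ref{L:azero} we have $a(M)=0$, so $\F$ is not algebraic. By Lemma
\ref{L:notproj} it is not transversely projective. By Lemma \ref{L:descent}, the
same is true of its pull-back to the manifold $M_k$ of Lemma \ref{L:frames}, which
carries the forms $\omega_0,\ldots,\omega_k$.
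\end{proof}

Products with projective spaces give foliations which are neither algebraic nor
transversely projective in every dimension $\ge5$. We do not know whether there
are examples of smaller dimension.

\end{document}
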